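\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\varkappa}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\title{PERSISTENCE AND EXTINCTION UNDER STRONG COMPETITION IN~SPATIAL~ECOLOGY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Bolker--Dieckmann--Law--Pacala process in $\R^d$ without
assuming that competition is weak. If the dispersal tails are at least
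as heavy as Cauchy tails, then for every strength of competition and
all small mortalities the population survives and has a nontrivial
stationary state. If $d\ge2$ and the dispersal range $R^+$ does not
exceed the competition range $R^-$, we find the sharp asymptotics of
the extinction threshold as the competition strength $\kk$ grows. It
is a constant times $\kk^{-\lfloor R^-/R^+\rfloor}$, divided by
$\log\kk$ in the plane.
\end{abstract}

{\small {\bf AMS subject classification.} 60K35; 60J80; 82C22; 92D40}

\section{Introduction}

Whether a population can maintain itself is the first question that an
ecological model should answer. The logistic equation says that it
can exactly when births exceed natural deaths, and that competition
only fixes the equilibrium density. For discrete individuals in space
the answer is different. An offspring settles near its parent and
competes with it, and simulations show that this may destroy a
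population which the logistic equation declares viable \cite{LMD}.

The standard individual based model of this effect is due to Bolker
and Pacala \cite{BP} and to Dieckmann and Law \cite{DL} (BDLP model).
Plants are points of $\R^d$. They scatter seeds with a kernel $a^+$,
die at a constant rate $m$, and kill one another with a kernel
$\kk a^-$. Finkelshtein, Kondratiev and Kutoviy \cite{FKK} studied the
case in which competition dominates dispersal. For large $m$ they
constructed a sub-Poissonian evolution of the correlation functions.
Under a condition which forces $m>\kk$, they showed that the only
stationary state in their class is the empty one. They closed by
asking whether a large mortality is really needed. For the
construction of the evolution it is not, as Kondratiev and Kozitsky
proved \cite{KK}. That result does not say whether the population
persists when $m$ is small.

The obstacle is the lack of monotonicity: an additional plant may kill
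several others. Fournier and M\'el\'eard \cite{FM} found a Poisson
stationary state under detailed balance, which in our notation means
$m=0$ and proportional kernels. Survival with non-local competition
was proved for lattice versions of the model by Etheridge \cite{E}, by
Birkner and Depperschmidt \cite{BiDe}, and, for competition of infinite
range, by Maillard and Penington \cite{MP}. These three results concern
populations of high density. The formal expansion of the extinction
threshold in \cite{F} is also taken around the mean-field limit.

The aim of this paper is to treat competition that is not weak. We
prove two theorems for the original model in the continuum.
Theorem~\ref{thA} has no smallness assumption on the competition. It
says that a Cauchy tail of $a^+$, however small its weight, gives
survival and a nontrivial stationary state for every $\kk$, once $m$ is
small. Theorem~\ref{thB} concerns the regime of \cite{FKK}, with ranges
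$R^+\le R^-$ and $\kk\to\infty$. Here every seed competes with its
parent. We show that the population still persists at small mortality,
and we locate the threshold up to a factor $1+o(1)$. The threshold
decays like a power of $\kk$, and the exponent jumps whenever
$R^-/R^+$ crosses an integer.

Several of our tools are borrowed. Block constructions go back to
Bramson and Durrett \cite{BrDu}, and the contour count is that of
\cite{D}. As in \cite{MP}, we replace independence of the blocks by
product bounds, and use density estimates which are uniform in the
initial state. The pairing argument in Lemma~\ref{tags} is modelled on
that of Bramson and Griffeath \cite{BG}. Discounting an offspring by its
chance of meeting its parent again is familiar from contact processes
with long range or rapid stirring \cite{BDS,Ko,BM}. Those processes are
monotone. Our substitute for monotonicity is the fact that competition
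always leaves a survivor. A mark which passes from each victim to a
survivor is displaced by competition but is never destroyed by it. Both
survival proofs rest on controlling this displacement.

\section{General facts and notations}

Let $\Ga$ be the space of locally finite subsets of $\R^d$ with the
vague topology. We write $B(x,R)$ for the open ball,
$Q_i=i+[0,1)^d$ for $i\in\Z^d$, and $n_i(\ga)=|\ga\cap Q_i|$. A
configuration is {\em $s$-separated} if its points are at mutual
distance at least $s$. A {\em polynomial} is a linear combination of
functions $\sum G(x_1,\dots,x_k)$, where the sum runs over distinct
points of $\ga$ and $G$ is continuous with compact support. Positive
constants $c,C$ may change from line to line.

We use two elementary facts.
\begin{itemize}
\item[(F1)] A counting process whose continuous compensator is at most
$a$ has $j$ or more jumps with probability at most $a^j$. If $j$ such
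processes have no common jumps, then all of them jump with probability
at most $a^j$.
\item[(F2)] Say that a family of events has the {\em product bound}
$\eps$ if any $j$ of them occur together with probability at most
$\eps^j$. If $(B_i')$ and $(B_i'')$ have the product bound $\eps\le1$,
then $(B_i'\cup B_i'')$ has the product bound $2\sqrt\eps$.
\end{itemize}

Consider the sites $(z,k)\in\Z^2$ with $k\ge0$ and $z+k$ even, and let a
random set of them be {\em occupied}. A site $(z,k)$ is {\em bad} if it
is occupied and one of $(z\pm1,k+1)$ is not. Given
$\frac1{10}$-Lipschitz functions $f<g$, let $I_k$ be the row of sites
$(z,k)$ with $f(k)\le z\le g(k)$. Put $\eps_0=16^{-8}$.

\begin{lemma}\label{contour}
Let $E$ be an event such that
\begin{equation}\label{H}
\P(E,\ \text{all sites of $A$ are bad})\le\eps_0^{|A|}
\end{equation}
for all sets $A$ of sites within distance $3$ of
$I_0\cup\dots\cup I_J$. Let $N$ be large enough.

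{\rm(a)} If $g-f=2N$ and $J\ge20N$, then the probability that $E$
occurs, at least half of $I_0$ is occupied and less than half of $I_J$
is occupied, is at most $CJ4^{-N}$.

{\rm(b)} If $g(k)=-f(k)=N+k/10$, then the probability that $E$ occurs,
all of $I_0$ is occupied and none of $I_J$ is, is at most $C4^{-N}$.
\end{lemma}

\begin{proof}
Declare all sites with $k<0$ occupied and all sites with $k>J$ vacant.
The interface between occupied and vacant sites then contains a dual
path with steps $(\pm1,\pm1)$ which crosses the strip from left to
right, repeats no edge, and has occupied sites on its right. Each step
to the right crosses a bond with occupied lower end and vacant upper
end. The lower end is a bad site, unless the bond lies below row $0$ or
above row $J$.

Suppose that the path starts at height $k$ and has $j$ steps. Then
$j\ge(g-f)(k)/2$, and at least $0.45j+(g-f)(k)/2$ steps go to the
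right. In case (a), each of the two extreme rows accounts for at most
$N+C$ exceptional steps, and a path using both rows has $j\ge20N$. In
case (b) there are at most $C$ exceptional steps. So the path
determines at least $j/8$ bad sites. For each $k$ there are at most
$C4^j$ paths. Summing $C4^j\eps_0^{j/8}$ over $j$ and $k$ gives the
result.
\end{proof}

\section{Description of the model}

We choose the unit of time so that the birth rate is $1$. The generator
is
\begin{align*}
(LF)(\ga)&=\sum_{x\in\ga}\Bigl[m+\kk\sum_{y\in\ga\setminus x}a^-(x-y)\Bigr]
\bigl(F(\ga\setminus x)-F(\ga)\bigr)\\
&\quad+\sum_{y\in\ga}\int_{\R^d}a^+(x-y)\bigl(F(\ga\cup x)-F(\ga)\bigr)dx,
\end{align*}
where $m,\kk>0$. We read the competition term as ``$y$ kills $x$ at rate
$\kk a^-(x-y)$'', and call a death at rate $m$ {\em natural}. Both kernels
are even and nonnegative. The kernel $a^+$ is a probability density,
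positive on some open set. The kernel $a^-$ need not be normalized. It
is bounded away from zero near the origin, and
\begin{equation}\label{tail}
a^-(x)\le C(1+|x|)^{-d-\beta}\qquad\text{for some }\beta>1.
\end{equation}
On finite configurations $L$ generates a jump process $\ga_t$, which is
dominated by a Yule process. All initial configurations below are
finite.

We call the model {\em persistent} if both of the following hold.
\begin{itemize}
\item[(P1)] For every $\ga_0\ne\emptyset$ we have
$\P(\ga_t\ne\emptyset\text{ for all }t)>0$.
\item[(P2)] There is a translation invariant probability measure $\mu$ on
$\Ga$, with $\mu(\{\emptyset\})=0$ and with all local exponential moments
finite, such that $\int LF\,d\mu=0$ for every polynomial $F$.
\end{itemize}
The identity in (P2) is the weak form of the stationary hierarchy
$\hat L^*k=0$ of \cite{FKK}. We call the model {\em extinct} if
\begin{equation}\label{ext}
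\P(\ga_t\cap Q_i\ne\emptyset)\le Ce^{-ct}
\qquad\text{uniformly in $i$ and }\ga_0 .
\end{equation}
In a Yule process the expected number of individuals of generation at
least $10t$ at time $t$ is
\begin{equation}\label{yule}
\sum_{j\ge10t}t^j/j!\le e^{-t}.
\end{equation}
So for compactly supported $a^+$ the population spreads at most
linearly, and \eqref{ext} implies that every finite population dies out,
with an exponential tail for the extinction time.

Let us describe what happens when $R^+\le R^-$ and $\kk$ is large. A
lone plant and its child fight at once, so that the survivor performs a
random walk. Two walkers that meet coalesce. A walker can split only by
producing a chain of seeds longer than $R^-$ before the fight is over.
This needs $n=\lfloor R^-/R^+\rfloor$ additional births, each of
probability $O(1/\kk)$. The two parts must then avoid each other, which
in the plane costs a logarithm.

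Our main results, Theorems \ref{thA} and \ref{thB}, can be summarized as
follows.

{\em With heavy-tailed dispersal, no strength of competition prevents
persistence at small mortality. With short dispersal and strong
competition, persistence gives way to extinction at
$m\sim\mathrm{const}\cdot\kk^{-n}$ for $d\ge3$, and at
$m\sim\mathrm{const}\cdot\kk^{-n}/\log\kk$ for $d=2$.}

\section{Local bounds and stationary states}

Let $w$ be an even probability distribution on $\Z^d$. Put
\[
P_i(\ga)=\sum_jw(j-i)n_j(\ga),\qquad
P_{i,k}=\sup_{k\le t\le k+1}P_i(\ga_t).
\]

\begin{lemma}\label{apriori}
For any $\theta,\kk_0>0$ there is $C_\theta$, independent of $a^+$, $m$,
$\ga_0$ and $\kk\ge\kk_0$, such that for finite
$S\subset\Z^d\times\{1,2,\dots\}$
\[
\E\exp\Bigl(\theta\sum_{(i,k)\in S}P_{i,k}\Bigr)\le C_\theta^{|S|}.
\]
If $n_i(\ga_0)\le N$ for all $i$, where $N\ge1$, then $k=0$ may be
allowed, with the bound $C_\theta^{N|S|}$.
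\end{lemma}

\begin{proof}
The weights $b(j)=2^{-d}\int_{j+(-1,1)^d}a^+$ sum to $1$, and a particle
in $Q_i$ gives birth into $Q_{i+j}$ at rate at most $2^db(j)$. Let
$v=\sum_{l\ge0}2^{-l}b^{*l}*w$, so that $w\le v$ and $b*v\le2v$. Put
\[
\psi_t(j)=\sum_{(i,k)\in S}v(j-i)e^{-|t-k|},\qquad s=t\wedge1,\qquad
Y_t=s^2\sum_j\psi_t(j)n_j(\ga_t).
\]
Then $\psi\le C$ and $\int\sum_j\psi_t(j)dt\le4|S|$. Cutting $Q_j$ into
small cubes shows that the total death rate in $Q_j$ is at least
$cn_j^2-Cn_j$. Hence, for every $A>0$,
\[
e^{-Y}(\partial_t+L)e^{Y}\le\sum_j\psi_t(j)\bigl(Csn_j-cs^2n_j^2\bigr)
\le C_A\sum_j\psi_t(j)-AY .
\]
Since $Y_0=0$, this gives
\begin{equation}\label{intY}
\E\exp\Bigl(A\int_0^\infty Y_t\,dt\Bigr)\le e^{4C_A|S|}.
\end{equation}
Now $P_{i,k}$ is at most $2\int_{k-1/2}^kP_i(\ga_t)dt$ plus the
$w$-weighted number of births in $[k-\frac12,k+1]$. Summed over $S$,
the first terms give at most $C\int Y$. The second terms give a count
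$Z$ of births with bounded weights which do not exceed $Cs^2\psi$. By
the exponential martingale and the Cauchy--Schwarz inequality,
$\E e^{2\theta Z}\le(\E\exp(C'_\theta\int Y))^{1/2}$. So the first claim
follows from \eqref{intY}. For the second, take $s\equiv1$ and use
$Y_0\le CN|S|$ and $P_i(\ga_0)\le N$.
\end{proof}

\begin{proposition}\label{crit}
Let $R,T,s>0$. Let $\G\not\ni\emptyset$ be a set of configurations,
determined by the restriction to a bounded set, which contains every
configuration meeting all balls of radius $2s$. Call $(z,k)$ occupied if
$\ga_{kT}-zRe_1\in\G$. Suppose that, for every $s$-separated $\ga_0$, the
events ``$(z,k)$ is bad'' have the product bound $\eps_0$. Then the model
is persistent.
\end{proposition}

\begin{proof}
A nonempty population reaches any nonempty open set of finite
configurations with positive probability. In particular, it can become
$s$-separated while meeting all balls of radius $2s$ in a prescribed
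bounded region. So (P1) follows from Lemma~\ref{contour}(b) as
$J\to\infty$.

For (P2), start from such a configuration in a ball of radius $CNR$. Let
$\mu_N$ be the average of the laws of $\ga_t-y$ over
$y\in[-2NR,2NR]^d$ and $t\in[20NT,40NT]$. By Lemma~\ref{apriori} these
measures have uniformly bounded local exponential moments. Let $\mu'$ be
a limit point, at first on integer-valued measures. It is translation
invariant.

Apply Lemma~\ref{contour}(a) to the translates of the process. For
$20N\le J\le40N$ the average over $y$ of $\P(\ga_{JT}-y\in\G)$ is then at
least $c$. The expected death rate in a bounded set is bounded, so
particles are still present there, with averaged probability at least
$c/2$, for a fixed short time after $JT$. Thus $\mu'\ne\delta_\emptyset$.

By Dynkin's formula, $\int LF\,d\mu_N=O(1/N)$ for each polynomial $F$. To
pass to the limit we must deal with discontinuities of $a^-$. Let
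$\Delta$ be a ball and $U$ a symmetric Borel set, and let $\Phi$ count
the ordered pairs $x\ne y$ in $\ga\cap\Delta$ with $x-y\in U$. Then
\[
L\Phi\le-2m\Phi+2\sum_{x\in\ga\cap\Delta}\ \sum_{y\in\ga}
\int_{\Delta\cap(x+U)}a^+(z-y)\,dz .
\]
Averaging in time and using the moment bounds, we see that
$\limsup_N\int\Phi\,d\mu_N$ tends to $0$ with the Lebesgue measure of $U$.
So $\mu'$ has no multiple points. By Lusin's theorem, it also follows
that $a^-$ may be replaced in $LF$ by a continuous function, with a
small error for $\mu'$ and for all large $N$. Distant particles
contribute uniformly little, by \eqref{tail} and the integrability of
$a^+$. What remains is continuous and uniformly integrable. Hence
$\int LF\,d\mu'=0$. Since $LF(\emptyset)=0$, we may take
$\mu=\mu'(\,\cdot\mid\ga\ne\emptyset)$.
\end{proof}

\section{Persistence for heavy-tailed dispersal}

\begin{theorem}\label{thA}
Let $d\ge1$, and suppose that $a^+(x)\ge c|x|^{-d-1}$ for $|x|\ge1/c$.
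Then for every $\kk>0$ there is $m_0>0$ such that the model is
persistent for $0<m\le m_0$.
\end{theorem}

\begin{proof}
Fix $1<\alpha<\beta\wedge2$, and let $w(j)$ be proportional to
$(1+|j|)^{-d-\beta+\alpha}$. Then
\begin{equation}\label{press}
\kk\sum_{y\in\ga}a^-(x-y)(1+|x-y|)^\alpha\le CP_i(\ga),\qquad x\in Q_i.
\end{equation}
We apply Proposition~\ref{crit} with $s=2\sqrt d$, with a large integer
$T=R$, and with $\G=\{\ga:\ga\cap B(0,\eps R)\ne\emptyset\}$.

Consider an occupied site, say $(0,0)$, and one of the two directions,
say $e_1$. Mark a particle in $B(0,\eps R)$, and let $\rho_t$ be the
distance from the mark to the moving point $te_1$. If the marked particle
is killed, the mark passes to the killer. If it has a child closer to
$te_1$, the mark passes to the child. We stop and declare the site
{\em congested} if $P_i\ge\eps_1\log R$ for some cube meeting
$B(0,2R)$. We stop and declare that the mark has {\em failed} if the
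marked particle dies naturally, if $\rho_t\ge R$, or if
$\rho_R\ge\eps R$. At a bad site there is congestion or one of the two
marks fails.

By \eqref{press}, killings and the motion of the target contribute at
most $C(1+\eps_1\log R)(1+\rho^{\alpha-1})$ to the drift of
$\rho^\alpha$. A seed displaced by $z$, with $1/c\le|z|\le\rho/2$ and
within $30^\circ$ of the direction to the target, lowers $\rho^\alpha$ by
at least $\rho^{\alpha-1}|z|/2$. So for large $\rho$ births contribute at
most $-c'\rho^{\alpha-1}\log\rho$. Fix $\eps_1$ small, and put
$\nu=\alpha\log(1/\eps)$. For large $R$ the drift is at most
$-\nu\rho^\alpha/R$ on $\sqrt R\le\rho<R$. For $\rho<\sqrt R$ it is at
most $CR^{(\alpha-1)/2}\log R$. Therefore
\[
V_t=e^{\nu t/R}(\rho_t/R)^\alpha
+e^\nu(R-t)\bigl(R^{-1-(\alpha-1)/4}+m\bigr),
\]
set equal to $1$ at a natural death, is a nonnegative supermartingale up
to the stopping time. Failure implies $V\ge1$. If $R$ is large and then
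$m$ is small, we have $V_0\le\eps$.

Any finite set of sites has a subset, of proportion at least $1/6$, in
which sites of the same row are at least $6$ apart. Choose a direction
at each of them. Marks in the same row sit on different particles until
they are stopped, so their supermartingales have no common jumps and
the product is a supermartingale. Conditioning row by row, we see that
failures have the product bound $2\eps$. By Lemma~\ref{apriori},
congestions have the product bound $CR^{d+1}C_\theta R^{-\theta\eps_1}$.
This is at most $2\eps$ for $\theta=(d+2)/\eps_1$ and large $R$. By (F2)
the bad sites have the product bound $(2\sqrt{2\eps})^{1/6}$, which is at
most $\eps_0$ for small $\eps$.
\end{proof}

\begin{remark}
The lower bound on $a^+$ was used only for $|x|\le R$, and $R$ depends
only on $d$, $c$ and $\kk a^-$. So the Cauchy tail may be cut off at a
finite distance.
\end{remark}

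\section{Evolution under strong competition}

From now on $d\ge2$, the unit of length is $R^-$, and for some
$r\in(0,1]$
\begin{equation}\label{hat}
c\,1_{B(0,r)}\le a^+\le C\,1_{B(0,r)},\qquad
c\,1_{B(0,1)}\le a^-\le C\,1_{B(0,1)},\qquad n=\lfloor1/r\rfloor .
\end{equation}
Two particles {\em compete} if their distance is less than $1$. We take
$0<m\le2$, fix $0<\delta<1/(100d)$, and put
\[
\ell=\log^2\kk,\quad h=\ell/\kk,\quad H=\kk^{n-\delta},\quad
D=\kk^{(n-2\delta)/d},\quad \rho_*=D\kk^{-\delta}.
\]
A configuration is {\em sparse} if it is $\kk^{n/2-\delta/4}$-separated.

In this section $|\ga_0|$ and all times are at most $\kk^p$, where $p$ is
arbitrary but fixed. A statement holds {\em with overwhelming
probability} (w.o.p.) if, for every $q$, it fails with probability at
most $\kk^{-q}$ for large $\kk$, uniformly in $\ga_0$ and $m$. The
constants in the statement may depend on $p$ and $q$. We write
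$A\lesssim B$ for $A\le\ell^CB$. Once a bound is known to hold w.o.p., we
stop the process when it first fails. Expectations refer to the stopped
process, and lower bounds on conditional probabilities count this
stopping as a success. By \eqref{yule}, only polynomially many cubes are
ever visited, so we may take union bounds over places and times.

{\it Avalanches.}
From time $2$ on we divide the population into {\em groups}. Initially
these are the connected components of the competition relation. A
newborn joins the group of its parent, and all groups with which it
competes are merged into that group. As soon as a group contains no
competing pair, it dissolves into {\em singletons}. The history of a
group which dissolves is an {\em avalanche}. Its {\em inputs} are the
singletons that entered it, and its {\em outputs} are the singletons
that it leaves. There is always at least one output.

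The statements below concern times $t\ge3$. If $\ga_0$ is sparse, we form
the groups at time $0$, and the same proofs apply for $t\ge0$.

\begin{lemma}\label{aval}
W.o.p.\ the following holds, with constants $K$ and $R_0$. Every
avalanche contains at most $K$ births, lasts at most $Kh$, and has
diameter at most $R_0$. Every unit cube contains a bounded number of
particles, and sees $\lesssim1$ births per unit time.
\end{lemma}

\begin{proof}
By Lemma~\ref{apriori}, w.o.p.\ $n_i\le\ell$ after time $1$. The birth
intensity in a ball of radius $\ell$ is then $\lesssim1$, which bounds
the births per unit time. By (F1), for large $K$ no such ball sees more
than $K$ births in a time interval of length $\ell h$. A competing pair
is destroyed at rate at least $c\kk$, so w.o.p.\ none lasts for time $h$.
Hence the particles older than $h$ are $1$-separated, which bounds the
number of particles in a cube.

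A group without a birth for time $h$ has dissolved. Each of its members
lies within distance $1$ of one of its births, where for the initial
groups we include the births in $[2-h,2]$. So a group with at most $K$
births has diameter at most $CK$ and age at most $Kh$. The first group to
exceed $K$ births would be formed from such groups. It would put more
than $K$ births in a ball of radius $\ell$ within time $\ell h$.
\end{proof}

An avalanche with one birth has no more outputs than inputs. An
avalanche with one input and several outputs is called a {\em split}.
Since $nr\le1$, two outputs of a split are at least $n+1$ edges apart in
its genealogical tree. So a split needs at least $n+1$ births, and more
than this if there are three outputs.

In a group $\eta$ that has not dissolved, killings occur at total rate
$\kk\sum_{x\ne y\in\eta}a^-(x-y)\ge c\kk$. Births and natural deaths occur
at total rate $(1+m)|\eta|$. Sum over the finitely many orders of births
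and killings with $n+1$ births. For the avalanche of a lone particle we
obtain, in total variation,
\begin{equation}\label{sigma}
\kk^n\,\P(\text{two outputs, with difference in }dz)\to\sigma(dz),
\qquad\kk\to\infty .
\end{equation}
The probability of more than $n+1$ births is $O(\kk^{-n-1})$. The finite
measure $\sigma$ depends only on $a^\pm$. It is not zero: since
$(n+1)r>1$, a nearly straight line of descent $x_0,\dots,x_{n+1}$ has
ends that do not compete, and $x_n,\dots,x_1$ may then be killed in this
order by their parents.

{\it Tags and tracers.}
When the groups are formed, give every particle a {\em tag}. An avalanche
holds the tags of its inputs. When it dissolves, they are assigned to the
outputs by a uniformly random maximal matching. Surplus tags are removed.
Surplus outputs receive new tags, which are declared children of one of
the input tags. The natural death of a singleton removes its tag. The
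position of a tag is that of the last singleton which carried it. A tag
is {\em interrupted} when it takes part in an avalanche with several
inputs.

A {\em tracer} starts with some tag at a stopping time. It stays with its
group, passes to a uniformly chosen output at each dissolution, and is
lost only at the natural death of a singleton. A tag moves like a tracer
until it is removed. Conversely, we can regard one tracer as a
{\em protected} tag, which is served first in each matching. New tags of
an avalanche with several inputs are then attributed to an ordinary
input. The set of tag positions does not depend on these choices.

{\it Free walks.}
An {\em excursion} is the history of a lone particle until it dies
naturally or its first avalanche dissolves. It starts with an
exponential waiting time of rate $1+m$. Its {\em step} is the displacement
to a uniformly chosen output. The step is zero if the particle dies. It
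is also zero if the avalanche reaches $\ell$ births, in which case we cut
the excursion off. Running independent excursions in succession and
adding the steps gives the {\em free walk} $W(t)$.

We drive the tags by independent sequences of excursions. At an
interruption, the waiting clock of a tag is paused, or the rest of its
current avalanche is discarded. Fresh randomness is used until the merged
group dissolves. Thus w.o.p.\ the position of a tag satisfies
\begin{equation}\label{drive}
|X(t)-W(t+v(t))-e(t)|\lesssim1,
\end{equation}
where $(v,e)\in\R^{1+d}$ changes only at interruptions, each time by
$\lesssim1$.

\begin{lemma}\label{walk}
Let $W,W'$ be independent free walks.

{\rm(a)} W.o.p.\ the steps are bounded, and $W$ moves $\lesssim1+\sqrt t$
in any time interval of length $t$. As $\kk\to\infty$ and $m\to0$, the
invariance principle holds with covariance $\frac12\int xx^Ta^+(x)dx$.

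{\rm(b)} We have $\P(W(t)\in B(x,1))\le Ct^{-d/2}$ for $t\ge\ell^2$.
W.o.p., for all $x$, $v$ and $\rho\ge\ell$, the time spent by
$W(t)-W'(t+v)$ in $B(x,\rho)$ is $\lesssim\rho^2$.

{\rm(c)} Let the walks start at most $\rho$ apart, where $\rho\ge\ell$. With
probability $\gtrsim\rho^{2-d}$ there is a time before $2\rho^2$ at which
both are waiting and their distance is less than $1$.

{\rm(d)} Let the walks start at distance $R\in[R_1,R_2]$, where $R_1$
exceeds a constant and $R_2\ge2R_1$. Up to an error $O(\kk^{-q})$, the
probability that the distance reaches $R_2$ before $R_1$ is
\[
\frac{\log(R/R_1)+O(1)}{\log(R_2/R_1)}\quad(d=2),\qquad
1-O\bigl((R_1/R)^{1/2}\bigr)\quad(d\ge3).
\]
\end{lemma}

\begin{proof}
The steps are symmetric. Steps and durations have exponential moments
uniformly in $\kk$. In the limit the duration is a standard exponential
variable and the step has law $\frac12\delta_0+\frac12a^+(x)dx$. This
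gives (a).

Consider the excursions in which the first child kills its parent. Their
waiting time, avalanche duration and step have joint density at least
$c\kk$ on $[0,1]\times[0,1/\kk]\times B(0,r)$. So each excursion may be
called {\em regular} with probability $c$, in such a way that regular
steps are uniform in $B(0,r)$ and independent of the times. Condition on
everything except the regular steps. W.o.p.\ every interval of length
$t\ge\ell^2$ contains between $ct$ and $Ct$ of them. The walks now have
independent increments, with densities at most $Ct^{-d/2}$. This gives
the first part of (b). It also bounds the expected remaining time in any
ball of radius $2\rho$ by $\ell^C\rho^2$, from any starting time and
position. Iterating Markov's inequality $\ell$ times gives the second
part.

For (c), let $Z$ be the measure of the times in $[\rho^2,2\rho^2]$ with the
required property. With probability at least $c$, the irregular steps
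have partial sums $O(\rho)$ and both walks are waiting during half of this
interval. On this event the local limit theorem for the regular steps
gives $\E Z\ge c\rho^{2-d}$, and the density bound gives
$\E Z^2\lesssim\E Z$. The second moment inequality gives (c).

For (d), order the steps of both walks by the ends of their waiting
times. The difference is then a symmetric random walk, up to two pending
steps. By (a) we may truncate the steps at a constant. Let $\|\cdot\|$ be
the norm in which their covariance is isotropic. By Taylor's formula,
outside a fixed ball $\log\|z\|\pm\|z\|^{-1/2}$ are respectively
subharmonic and superharmonic if $d=2$, and $\|z\|^{-1/2}$ is
superharmonic if $d\ge3$. Now use optional stopping.
\end{proof}

\begin{lemma}\label{tags}
The following holds for ordinary tags, with or without one protected
tag.

{\rm(a)} W.o.p.\ each tag is interrupted $\lesssim1$ times. From any
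stopping time on, the expected number of its children created by
avalanches with several inputs and a later last birth is
$\lesssim1/\kk$.

{\rm(b)} W.o.p., in any time interval of length $t\le2H$, each tag has a
bounded number of descendants, and all of them stay within distance
$\lesssim1+\sqrt t$ of its initial position.

{\rm(c)} W.o.p., at any time $s\ge2H$, each ball of radius $\sqrt H$
contains $\lesssim H^{d/2-1}$ tags.
\end{lemma}

\begin{proof}
(a) Call a tag {\em crowded} if another tag is within distance $R_0$. We
claim that a tag which is crowded at a stopping time is removed within
one unit of time with conditional probability at least $c$.

The ball of radius $100R_0$ around the tag contains boundedly many
particles. So, at a bounded cost in probability, we may forbid all
births and natural deaths there, except those prescribed below. First
let the nearby groups dissolve. If the avalanche of our tag has fewer
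outputs than inputs, the tag is removed with probability at least $c$.
Otherwise it now sits on a singleton, and there is another singleton
within distance $3R_0$. Let the tagged particle be replaced repeatedly by
a child about $r/2$ closer to that singleton. After boundedly many steps
a child competes with a singleton other than its parent. Let this child
kill all its competitors. Each step has probability at least $c$. The
last avalanche has one output and several inputs, so it removes our tag
with probability at least $1/2$. This proves the claim.

Hence w.o.p.\ the crowded times of a tag are covered by $\ell$ unit
intervals. Every interruption happens at a nearby birth while the tag is
crowded, so there are $\lesssim1$ of them. An avalanche with several
inputs which creates a tag has at least two births. Its last birth occurs
near the parent tag, at a crowded time, and within time $Kh$ of another
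nearby birth. Such times form a predictable set of measure $\lesssim h$.
So these births have compensator $\lesssim1/\kk$.

(b) Reveal each excursion at the end of its waiting time. By
\eqref{sigma}, a tag starts splits with intensity $O(\kk^{-n})$. While a
family has at most $K'$ members, its creation events of either kind have
compensator $\lesssim K'(H\kk^{-n}+\kk^{-1})\le2K'\kk^{-\delta}$. Each
event adds boundedly many tags, and so does an avalanche already in
progress. Choose $j$ large and then $K'=Cj$. By (F1), the family exceeds
$K'$ with probability $O(\kk^{-j\delta/2})$. The bound on the displacement
follows from (a), \eqref{drive} and Lemma~\ref{walk}(a). The same
argument bounds the number of descendants of the protected tag, whose
children come from splits only.

(c) We may ignore the protected tag and its descendants. By (b), the
other tags in the ball descend from the tags which at time $s-H$ lie in
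a concentric ball of radius $R\lesssim\sqrt H$. We may choose $R$ so that
all these families stay in the doubled ball. Let $N(t)\le CR^d$ be the
number of their living members. Once $N(t)\le2N$, parts (a) and (b) show
that the total number of later interruptions and removals among them is
$\lesssim N$.

While $N(t)\ge N$, the pigeonhole principle gives $N/4$ disjoint pairs at
distance at most $CRN^{-1/d}$. For each pair wait until both tags are on
singletons, which takes less than a unit of time. Their distance is then
at most $\rho=CRN^{-1/d}+\ell^C\lesssim RN^{-1/d}$. They follow
independent free walks until one is interrupted or removed, and two
singletons never compete. By Lemma~\ref{walk}(c), a period of length
$3\rho^2$ therefore contains $\gtrsim N\rho^{2-d}$ interruptions and
removals in conditional expectation. So the expected time until
$N(t)<N$ is $\lesssim\rho^d\lesssim R^d/N$. This holds from every
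intermediate time, and hence also w.o.p. Summing over dyadic $N$, we find
that $N(t)\lesssim R^d/H$ at some time before $s$. By (b) it grows
afterwards by a bounded factor only.
\end{proof}

A tag or tracer is {\em safe} if no other tag is within distance $D$ of
it. The next lemma is the main estimate. It says that a tracer, although
it survives all its encounters, has very few of them.

\begin{lemma}\label{tracer}
Let $s\ge3H$, or let $s\ge0$ and $\ga_0$ be sparse. W.o.p., during
$[s,s+H]$ a given tracer is interrupted $\lesssim1$ times, and it is
unsafe for a total time $\lesssim\kk^{-\delta}H$.
\end{lemma}

\begin{proof}
Let $s\ge3H$. Protect the tracer from time $s$ on, or from its starting
time if that is later. Condition on the past at time $s-H$, and suppose
that the bound of Lemma~\ref{tags}(c) holds at that time. Sort the
ordinary tags into families according to their ancestors at time $s-H$.
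The boundedly many descendants of the protected tag are set aside. We
claim that for $\ell\le\rho\le D$, w.o.p.
\begin{equation}\label{few}
\#\{\text{families coming within distance $\rho$ of the tracer}\}
\lesssim\rho^{d-2}.
\end{equation}

A member of a family is specified by one of boundedly many words
$(j_1,\dots,j_k)$: follow the ancestor until its $j_1$-th child is
created, follow that child until its $j_2$-th child is created, and so
on. This rule does not anticipate the future. So the excursions used
along the line, completed by fresh ones if the line ends, form a free
walk. The line stays within $\lesssim1$ of this walk. For fixed words in
distinct families, these walks and the walk $W$ of the tracer are
independent.

Suppose that $J$ families come within distance $\rho$, the first $J$ of
them at times $t_1\le\dots\le t_J$. Let $x_i$ be the positions of their
ancestors and $W_i$ the walks of the relevant lines. Each interruption of
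the tracer also interrupts an ordinary tag. By Lemma~\ref{tags}, the
tracer is therefore interrupted $\lesssim J$ times before $t_J$. Let
$(v_i,e_i)$ be its shifts in \eqref{drive} at the times $t_i$, rounded to
integers. This sequence has total variation $\lesssim J$, so it has at
most $\kk^C\ell^{CJ}$ possible values. Round $t_i$ down to
$u_i\in s+\rho^2\Z$. Then
\begin{equation}\label{hit}
|x_i+W_i(u_i-s+H)-W(u_i+v_i)-e_i|\lesssim\rho,\qquad i=1,\dots,J.
\end{equation}

Fix $(u_i,v_i,e_i)$ and condition on $W$. The ancestor $x_i$ must lie
within distance $\lesssim\sqrt H$ of $W(u_i+v_i)+e_i$. So there are
$\lesssim H^{d/2-1}$ choices for it and its word. For each choice the
events \eqref{hit} are independent, and each has probability
$\lesssim\rho^dH^{-d/2}$ by Lemma~\ref{walk}(b). There are at most
$(C+CH/(\rho^2J))^J$ nondecreasing sequences $(u_i)$. The total
probability is therefore at most
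\[
\kk^C\Bigl[\ell^C\Bigl(\frac{\rho^d}H+\frac{\rho^{d-2}}J\Bigr)\Bigr]^J .
\]
Since $D^d=\kk^{-\delta}H$, taking $J=\lceil\ell^{C+1}\rho^{d-2}\rceil$
proves \eqref{few}.

If $\ga_0$ is sparse and $s<3H$, then by Lemma~\ref{tags}(b) the
descendants of different initial particles stay more than $D$ apart. So
only boundedly many tags come near the tracer.

With $\rho=\ell$, \eqref{few} bounds the number of interruptions. The
tracer and each ordinary tag thus follow independent free walks up to
errors $\lesssim1$. By Lemma~\ref{walk}(b), each tag spends time
$\lesssim D^2$ within distance $D$ of the tracer. With $\rho=D$,
\eqref{few} shows that the unsafe time is $\lesssim D^d$.
\end{proof}

{\it The effective birth rate.}
Define a Markov chain on $\{|z|\ge1\}$ as follows. One of the particles
$0,z$, chosen with probability $1/2$, gives birth according to $a^+$. Then
competition alone acts until no competing pair is left. If one particle
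remains, the chain is killed. Otherwise its new state is the difference
of the two survivors. Let
\begin{gather*}
\pi_R=\int\P_z(\text{the chain reaches }\{|z|\ge R\})\,\sigma(dz),\\
\La=\lim_{R\to\infty}\pi_R\log R\quad(d=2),\qquad
\La=\lim_{R\to\infty}\pi_R\quad(d\ge3).
\end{gather*}

A {\em trial} is an excursion of a lone particle, prolonged if its
avalanche is a split. In that case it continues until there is only one
tag, or there are at least three tags, or there are two singletons at
distance at least $\rho_*$. The last outcome is a {\em success}.

\begin{lemma}\label{trial}
The limit $\La$ exists and $0<\La<\infty$. Put
\[
\la_*=\La\kk^{-n}/\log\rho_*\quad(d=2),\qquad\la_*=\La\kk^{-n}\quad(d\ge3).
\]
A trial lasts $\lesssim\rho_*^2$ w.o.p. Given that it begins with a birth,
it produces a third tag with probability $o(\la_*)$, and succeeds with
probability at most $(1+o(1))\la_*$. If $m\le\la_*$, the last bound is an
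equality, and a split followed by a natural death has probability
$o(\la_*)$.
\end{lemma}

\begin{proof}
The bound on the duration follows from Lemmas \ref{tags}(a) and
\ref{walk}(b). Splits with three outputs have probability
$O(\kk^{-n-1})$. Given a split with two outputs, a further tag is created
with probability $\lesssim\rho_*^2\kk^{-n}+1/\kk$, and a natural death
occurs with probability $\lesssim m\rho_*^2$. These bounds give the two
$o(\la_*)$ claims.

Fix a large $R$. Until the two tags coalesce or reach distance $R$, the
number of their avalanches is tight, and each contains a second birth
with probability $O(1/\kk)$. So, apart from natural deaths, their
difference converges in total variation to the chain above. By
\eqref{sigma}, distance $R$ is reached with probability at most
$(\pi_R+o(1))\kk^{-n}$, with equality if $m\le\la_*$.

Beyond a fixed distance $R_1$ the tags follow independent free walks. For
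$d\ge3$, Lemma~\ref{walk}(d) shows that they go on to distance $\rho_*$
with probability $1-O(R^{-1/2})$, apart from natural deaths. For $d=2$
they do so, without returning to distance $R_1$, with probability
$(\log R+O(1))/\log\rho_*$. After each return they coalesce with
probability at least $c$, as in Lemma~\ref{tags}(a). So the paths with
returns contribute only $O(1/\log\rho_*)$.

The same estimates apply to the limit chain, with any large $R'$ in place
of $\rho_*$. For $d=2$ they show that all limit points of
$\pi_{R'}\log R'$ equal $\pi_R(\log R+O(1))$. For $d\ge3$ the decreasing
function $\pi_{R'}$ is at least $\pi_R(1-O(R^{-1/2}))$. Also $\pi_R>0$,
because the two particles can step away from each other. Hence $\La$
exists and lies in $(0,\infty)$. Letting $\kk\to\infty$ and then
$R\to\infty$ completes the proof.
\end{proof}

If a tag or tracer on a singleton gives birth at a safe time, then w.o.p.\
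its descendants complete a whole trial without meeting any other
particle. Indeed, by Lemma~\ref{tags}(b), all families move a distance
$\lesssim\rho_*$ during the trial, and this is much less than $D$.

\section{The extinction threshold}

\begin{theorem}\label{thB}
Let $d\ge2$, assume \eqref{hat}, and put
\[
\la=\frac{2\La}{n\,\kk^n\log\kk}\quad(d=2),\qquad
\la=\frac{\La}{\kk^n}\quad(d\ge3).
\]
For every $\theta\in(0,1)$ and all sufficiently large $\kk$, the model is
persistent if $0<m\le(1-\theta)\la$, and extinct if $m\ge(1+\theta)\la$.
\end{theorem}

Note that $\la\le\la_*\le(1+5\delta)\la$. The previous section dealt with
populations and times of polynomial size. The following lemma removes
this restriction.

\begin{lemma}\label{local}
Let $T'\ge4H$ and $R\ge\kk^7T'$ be polynomially bounded in $\kk$. Let $\B$
be an event determined by the trajectory in $[-3R,3R]^d\times[0,T']$, and
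let $\B(x,t)$ denote its translates. Suppose that w.o.p.\ $\B(0,3H)$ does
not occur. Then, for every $q$, all large $\kk$ and every finite $\ga_0$,
the events
\[
\B(Rz,kT'),\qquad z\in\Z^d,\ k\ge1,
\]
have the product bound $\kk^{-q}$. If moreover w.o.p.\ $\B(0,0)$ does not
occur for sparse $\ga_0$, then for sparse $\ga_0$ we may include $k=0$.
\end{lemma}

\begin{proof}
Order the particles in each cube lexicographically. Construct the process
from independent Poisson marks: birth and death marks for each cube and
rank, and killing marks, with thinning variables, for each pair of ranks
in equal or adjacent cubes. Passing to a fixed proportion of the indices,
we may assume that all $k$ have the same parity and all $z$ are congruent
modulo $9$. The space-time boxes
\[
\bigl(Rz+[-4R,4R]^d\bigr)\times[(kT'-3H)^+,(k+1)T']
\]
are then disjoint. By Lemma~\ref{apriori}, the events that some $n_i$
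exceeds $\kk$ in a box have a product bound smaller than any power of
$\kk$.

For each box in which $n_i\le\kk$ at the bottom, run an auxiliary process
with the same marks. Start it from the true configuration at the bottom
of the box, restricted to $Rz+[-\frac72R,\frac72R]^d$. It has polynomial
size. So w.o.p.\ it avoids $\B(Rz,kT')$, and by Lemma~\ref{apriori} it
satisfies $n_i\le\kk^2$. Marks with ranks at most $\kk^2$ occur at rate
$O(\kk^5)$ per cube. By counting paths, w.o.p.\ no time-ordered chain of
such marks in neighbouring cubes travels a distance $R/3$ within the box.
The auxiliary process then stays inside the box. It agrees with the true
process on $Rz+[-3R,3R]^d$, unless the latter has some $n_i>\kk$.

The failure of these properties of the auxiliary process and the marks is
determined by the initial state and the marks of the box. Conditioning on
successive layers, we see that such failures have the product bound
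$\kk^{-q'}$ for every $q'$. Now apply (F2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}: extinction]
For $m>2$, \eqref{ext} follows from Lemma~\ref{apriori} at time $1$ and
comparison with subcritical branching. So let $(1+\theta)\la\le m\le2$ and
$\delta<\theta/20$.

First let $\ga_0$ have polynomial size. Let $N_t$ be the number of tags,
set to zero once the process is stopped, and let $u(t)=\E N_t$. Fix
$s\ge3H$. By Lemma~\ref{tags}(b), at most $CN_{s-H}$ tags ever live during
$[s-1,s+H]$. Let $S$ be the total time in $[s,s+H]$ which tags spend safe
and on singletons. The tags created in $[s,s+H]$ are of three kinds.

(i) Tags from successful trials begun at safe times in $[s,s+H]$. By
Lemma~\ref{trial} their expected number is at most
$(1+o(1))\la_*\E S$.

(ii) Tags from trials begun at such times which end with a single tag
before $s+H$. Each of these is offset by the removal of an unsafe tag.

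(iii) All others. These come from trials with a third tag, from
avalanches with several inputs, from splits begun at unsafe times, or
from splits begun in $[s-1,s]$ or in the last $\ell^C\rho_*^2$ units of
time. By Lemmas \ref{tags}--\ref{trial}, their expected number is at most
\[
\bigl[o(\la H)+\ell^C\bigl(\kk^{-1}+\kk^{-n-\delta}H
+\kk^{-n}\rho_*^2\bigr)\bigr]u(s-H)=o(\la H)\,u(s-H).
\]

Natural deaths remove on average $m\,\E S$ safe tags, and
$m-(1+o(1))\la_*\ge\theta\la/2$. Moreover $N_t\ge cN_{s+H}$ on $[s,s+H]$,
and each tag is unsafe or in an avalanche for time $o(H)$. So
$S\ge cHN_{s+H}-o(H)N_{s-H}$. With $a=c\theta\la H/2$ we obtain
\[
(1+a)\,u(s+H)\le u(s)+o(a)\,u(s-H)+O(\kk^{-q}),
\]
where the last term accounts for the stopping and $q$ is arbitrary. Hence
$\max(u(s-H),u(s))$ decreases by a factor $1-a/2$ in time $2H$, up to
$O(\kk^{-q})$. It follows that w.o.p.\ the population is empty at time
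$T'=\kk^{n+1}$.

Now let $\ga_0$ be arbitrary. Apply Lemma~\ref{local} with $R=\kk^7T'$ and
$\B=\{\ga_{T'}\cap[-3R,3R]^d\ne\emptyset\}$. Suppose that $Q_0$ contains a
particle at a time $t\in[kT',(k+1)T')$. By Lemma~\ref{apriori} at time $1$
and \eqref{yule}, its ancestral line has at most $10t$ generations after
time $1$, except with probability $Ce^{-t}$. The cubes of side $R$ visited
by such a line at the times $2T',\dots,kT'$ form one of at most $C^k$
sequences. Each sequence forces $k-1$ translates of $\B$. So the
probability is at most $Ce^{-t}+C^k\kk^{-(k-1)}$, which proves
\eqref{ext}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}: persistence]
Let $m\le(1-\theta)\la$ and $T=1/\la$.

{\it Step 1. An ideal system.}
An ideal particle performs independent trials in succession, and moves as
the tracer in each of them. It is removed if a trial contains the natural
death of a singleton or a third tag. After a success, both singletons
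continue as independent ideal particles. By Lemma~\ref{trial}, we may add
removals and suppress branchings so that their probabilities per trial
are $(1-2\theta/3)\la$ and $(1-\theta/3)\la$.

In time $O(T)$ an ideal particle makes $\lesssim1$ splits, so it stays
within $\lesssim1$ of a free walk. Each trial has duration $o(T)$ and
diameter $o(\sqrt T)$. So, with time unit $T$ and length unit $\sqrt T$,
the system converges to a branching Brownian motion with growth rate
$\theta/3$. In the rest of this step we use these units.

Kill the particles when they leave $(-4b,4b)^d$, where $b$ is so large that
the limit remains supercritical. Let $C_z=zbe_1+(-b/2,b/2)^d$. Choose $t_0$
such that a particle starting anywhere in $C_0$ has on average at least
three descendants in each of $C_{\pm1}$ at time $t_0$. Fix $\eps$ with
$(2\sqrt\eps)^{1/12}\le\eps_0$. Using Chebyshev's inequality, choose $M$,
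and then a large $M'$ and a small $\eta$, so that from any $M$ points of
$C_0$ the following holds with probability at least $1-\eps/2$ for large
$\kk$:
\begin{itemize}
\item at most $M'$ particles are born before time $t_0+1$;
\item no branching or removal occurs within time $\eta$ of $t_0$;
\item at time $t_0$ each of $C_{\pm1}$ contains $M$ particles at distance
at least $2\eta$ from each other and from its boundary.
\end{itemize}
None of these constants depends on $\delta$.

Return to the original units, and suppose that the initial points are
$\eta\sqrt T$-separated. Any two ideal particles then begin their
independent motions at distance at least $\rho_*$, and their distance stays
$\lesssim\sqrt T$. By Lemma~\ref{walk}(d), they come within distance
$\kk^{3\delta}$ with probability $O(\delta)$ if $d=2$, and $o(1)$ if $d\ge3$.
Now fix $\delta$ small. Call the ideal system {\em good} if it has the three
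properties above, no two particles come this close, and its trials obey
the w.o.p.\ bounds. It is good with probability at least $1-\eps$.

{\it Step 2. Embedding in the true process.}
Let $\ga_0$ have polynomial size. Let $s_0=3H$, or let $s_0=0$ and $\ga_0$ be
sparse. Call $(z,k)$ occupied if at time $s_0+kt_0T$ the cube $\sqrt TC_z$
contains $M$ particles which are $\eta\sqrt T$-separated. We consider
polynomially many sites. Start a tracer on every tag at each of these
times, and on every output of every later avalanche. Let $E$ be the event
that the bounds of the previous section hold, and that
Lemma~\ref{tracer} holds for all these tracers. Then $E$ holds w.o.p. We
verify \eqref{H}.

Given $A$, keep a proportion at least $1/12$ of its sites, so that those in
the same row are at least $12$ apart. At each of them that is occupied,
follow the tracers of $M$ separated particles. Drive these tracers by the
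trials of an independent ideal system, treating interruptions by outside
particles as before \eqref{drive}. Add or drop a tracer whenever the
corresponding ideal particle branches or is removed. Stop this procedure at
a site if it uses more than $M+M'$ tracers, if two of them enter the same
avalanche, or if one leaves $\sqrt T(zbe_1+(-5b,5b)^d)$. No particle is
then driven by two sequences, so the construction has the correct law.

Call it an {\em accident} if a followed tracer begins, at an unsafe time, a
trial whose first avalanche is a split. Until $E$ fails, the accidents at
one site have compensator $\lesssim\kk^{-n}\kk^{-\delta}T=o(1)$, by
Lemma~\ref{tracer}. By (F1), on $E$ accidents have the product bound $\eps$.
So do the events that the ideal systems are not good.

Suppose that $E$ holds, that the ideal system of a site is good, and that
there is no accident at this site. Then every trial with a split is
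completed undisturbed. Each tracer is interrupted
$\lesssim T/H\lesssim\kk^\delta$ times, and each interruption shifts it by
$\lesssim1$ in space and time. So the tracers follow the ideal particles
with errors $\lesssim\kk^\delta$. This is much less than $\kk^{3\delta}$, so
the procedure is never stopped, and the site is not bad. Now (F2) and the
choice of $\eps$ give \eqref{H}.

{\it Step 3. Passage to infinite time.}
Let $N=\lceil\ell\rceil$, $T'=20Nt_0T$ and $R'=2Nb\sqrt T$. Let $\G$ consist
of the configurations in which at least half of the cubes $\sqrt TC_z$,
with $z$ even and $|z|\le N$, contain $M$ points which are
$\eta\sqrt T$-separated. Let $R=jR'$ be the least multiple of $R'$ exceeding
$\kk^7T'$. Let $\B$ be the event that, for some integer $|i|\le j$ and some
sign,
\[
\ga_0-iR'e_1\in\G,\qquad\ga_{T'}-(i\pm1)R'e_1\notin\G .
\]
By Step 2 and Lemma~\ref{contour}(a), applied to strips of slope
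$\pm\frac1{10}$, the event $\B$ satisfies both hypotheses of
Lemma~\ref{local}.

Finally, apply Proposition~\ref{crit} with this $\G$, spatial step $R$, time
step $jT'$, and $s=\kk^{n/2-\delta/4}$. Since $s=o(\sqrt T)$, the set $\G$
contains every configuration meeting all balls of radius $2s$. If a site
$(z,k)$ of this new lattice is bad, then $\B(zRe_1,lT')$ occurs for one of
the $j$ integers $l\in[kj,(k+1)j)$. By Lemma~\ref{local}, the bad sites have
the product bound $j\kk^{-q}$. Since $j$ is polynomially bounded, this is at
most $\eps_0$ for a suitable $q$ and large $\kk$.
\end{proof}

\section{Further developments}

For the kernels \eqref{hat}, Theorem~\ref{thB} shows how much mortality is
really needed for extinction in the regime of \cite{FKK}. The sufficient
condition found there grows with $\kk$, while the true threshold tends to
zero. The threshold is nevertheless positive, and below it the stationary
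hierarchy has a nontrivial solution. The mean-field equation predicts the
threshold $m=1$ for every $\kk$, and sees neither effect.

Several questions are not settled here. We have not shown that survival is
monotone in $m$, so the theorem confines the transition to the window
$(1+o(1))\la$ without proving that it is a single point. We have not proved
uniqueness of the nontrivial stationary state. Theorem~\ref{thB} excludes
$d=1$. There two walkers avoid each other for time $t$ with probability of
order $t^{-1/2}$, which suggests a threshold of order $\kk^{-2n}$; our bound
on the displacement of a tracer is not fine enough to prove this. Finally,
for light-tailed dispersal and competition of intermediate strength,
persistence at small mortality remains open.

\end{document}
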